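\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\tr}{{\rm tr}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\LARGE A Short Proof of Fisher Consistency\\[2mm] for Tyler Shape Depth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tyler shape depth ranks shape matrices by how well they fit the directions of a multivariate distribution. Its central property, stated by Paindaveine and Van Bever, is Fisher consistency: under ellipticity the true shape is the unique deepest one, and its depth is a Beta tail probability. We give a short, self-contained proof. The difficulty is to minimize the probability that a traceless Gaussian quadratic form is nonnegative. At a minimizer, the Hessian of this probability can be read off from scale invariance and one partial fraction identity. Its sign leaves room for only one positive eigenvalue of the form, and convexity makes the other eigenvalues equal. This replaces a stochastic ordering argument whose hypothesis can fail from dimension five on. We also recover the explicit bivariate depth in a few lines.
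\end{abstract}

\hrule

\section{Introduction}

The halfspace depth of \citet{Tuk1975} assigns to a point the smallest probability of a closed halfspace that contains it. \citet{PVB19} turned this into a depth for shape matrices by applying it to the estimating function of \citet{Tyl1987}. Their construction is meant to recover the usual shape in the elliptical model, which we now recall.

Throughout, $k\geq 2$, and $\mathcal{P}_{k,{\rm tr}}$ is the set of symmetric positive definite $k\times k$ matrices with trace~$k$. Square roots of such matrices are the symmetric positive definite ones. The law $P$ of a random $k$-vector $X$ is elliptical with location $\theta_0\in\R^k$ and shape $V_0\in\mathcal{P}_{k,{\rm tr}}$ if $X$ is distributed as
\[
\theta_0+RV_0^{1/2}U ,
\]
where $U$ is uniform on the unit sphere $\mathcal{S}^{k-1}$ and $R\geq 0$ is independent of~$U$. The overall scale is absorbed into $R$, on which nothing else is assumed. We write $p=\pr(X=\theta_0)=\pr(R=0)$.

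This paper gives a simpler proof of the Fisher consistency theorem of \citet[Theorem~3.5]{PVB19}, including uniqueness, the value of the maximal depth and a possible atom at the center. The original proof uses a lemma that rewrites the depth, an affine invariance theorem and two lemmas on the spherical case. It takes the decisive inequality from \citet{PVB17}, where it is derived from the majorization theorem of \citet{EatOls72} and a comparison between dimensions. As explained in \S\,\ref{SecMain}, that derivation has a gap. The proof given here is a second derivative test followed by midpoint convexity. The only result it quotes beyond calculus and basic probability is the Fourier inversion formula.

Several ingredients have antecedents. Studying extremal probabilities of Gaussian quadratic forms by perturbing an extremal coefficient vector is the method of \citet{SzeBak03}; see also \citet{Rooetal15}. These works treat nonnegative coefficients and rely on locating the modes of auxiliary densities, which we do not need. \citet{Braetal26} use Lagrange conditions in a related way for moments. The identity~(\ref{EPD}) below is a form of the Euler--Poisson equations for Dirichlet averages \citep{Car77}. Our convexity step is the classical one behind the inequalities of \citet{Haj62} and \citet{EatOls72}, and the test matrix that gives uniqueness is the one used by \citet{PVB19}. What we believe to be new is the observation that the Euler--Poisson equations and scale invariance determine the Hessian at a minimizer. All proofs are in the Appendix.

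\section{Shape depth}

For $\theta\in\R^k$ and $V\in\mathcal{P}_{k,{\rm tr}}$, put $U_{\theta,V}=V^{-1/2}(X-\theta)/\|V^{-1/2}(X-\theta)\|$, with the convention $U_{\theta,V}=0$ on $\{X=\theta\}$.

\begin{definition}[\citealp{PVB19}]
The Tyler shape depth of $V$ with respect to $P$, at location $\theta$, is
\[
D_\theta(V,P)=\inf_{u\in\mathcal{S}^{k^2-1}}
\pr\big\{u^T{\rm vec}(U_{\theta,V}U_{\theta,V}^T-I_k/k)\geq 0\big\}.
\]
\end{definition}

Writing $u={\rm vec}\,M$, we obtain
\begin{equation}\label{depthM}
D_\theta(V,P)=\inf_M\,\pr\big\{U_{\theta,V}^TMU_{\theta,V}\geq \tr(M)/k\big\},
\end{equation}
where $M$ ranges over all symmetric $k\times k$ matrices. Indeed, the event is unchanged when $M$ is symmetrized or multiplied by a positive number, and $M=0$ gives probability one.

When the location is unspecified, $\theta$ is taken to be the Tukey median of $P$, the barycenter of its set of deepest points. For an elliptical law this is $\theta_0$, by central symmetry, so the results on $D_{\theta_0}$ below also cover that case.

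\section{Main results}\label{SecMain}

Let $Z=(Z_1,\ldots,Z_k)^T$ be standard normal and let $Y_k=Z_1^2/\|Z\|^2$, which has the Beta distribution with parameters $1/2$ and $(k-1)/2$. The Fisher consistency theorem reads as follows.

\begin{theorem}\label{ThFisher}
If $P$ is elliptical with location $\theta_0$ and shape $V_0$, then, for every $V\in\mathcal{P}_{k,{\rm tr}}$,
\[
D_{\theta_0}(V,P)\leq D_{\theta_0}(V_0,P)=(1-p)\,\pr(Y_k>1/k).
\]
When $p<1$, the inequality is strict unless $V=V_0$.
\end{theorem}

One well-chosen matrix $M$ in~(\ref{depthM}) bounds the depth from above. The real work is the lower bound at $V_0$, which must hold for every $M$. It is supplied by the next result.

\begin{theorem}\label{ThIneq}
If $a\in\R^k$ satisfies $a_1+\cdots+a_k=0$, then
\[
\pr\big(a_1Z_1^2+\cdots+a_kZ_k^2\geq 0\big)\geq \pr(Y_k>1/k).
\]
Equality holds exactly when $a$ is a positive multiple of a permutation of $(k-1,-1,\ldots,-1)$.
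\end{theorem}

This inequality is the chi-squared case of Theorem~2 in \citet{PVB17}; our comments refer to the arXiv version of that paper. The theorem there asserts that $(k-1,-1,\ldots,-1)$ minimizes $\pr(\sum_j a_j\xi_j\geq 0)$ over zero-sum vectors whenever the $\xi_j$ are independent and positive with a common concave distribution function. To reduce to one positive coefficient, the proof uses that $\sum_{a_j<0}|a_j|\xi_j$ again has a concave distribution function. With three or more $\chi^2_1$ summands this is false, since that distribution function is $O(x^{3/2})$ at zero. Vectors with at least two positive and three negative entries are therefore not covered.

The gap cannot be closed by concavity alone. Let $\xi_j$ be uniform on $(0,1)$ with probability $0.99$ and uniform on $(0,50)$ otherwise, so that its density is nonincreasing and its mean is $0.745$. As $k\to\infty$, the law of large numbers shows that the probabilities attached to $(k-1,-1,\ldots,-1)$ and to $(k-2,k-2,-2,\ldots,-2)$ converge, respectively, to
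\begin{gather*}
\pr(\xi_1\geq 0.745)\geq 0.99\times 0.255>0.25,\\
\pr(\xi_1+\xi_2\geq 1.49)\leq 0.02+0.51^2/2<0.16 .
\end{gather*}
The general assertion thus fails for large $k$. Theorem~\ref{ThIneq} shows that the case needed for shape depth is nevertheless true. We know of no earlier complete proof of it for general~$k$.

Our proof of Theorem~\ref{ThFisher} also yields the bivariate formula of \citet[Theorem~3.7(ii)]{PVB19}, without the explicit optimization carried out there.

\begin{theorem}\label{ThBiv}
In the setting of Theorem~\ref{ThFisher} with $k=2$,
\[
D_{\theta_0}(V,P)=(1-p)\,\pr\bigg(Y_2\geq\frac12+\frac12
\bigg[1-\det\bigg\{\frac{2V_0^{-1}V}{\tr(V_0^{-1}V)}\bigg\}\bigg]^{1/2}\bigg).
\]
\end{theorem}

\section{Perspectives for future research}

The proof of Theorem~\ref{ThIneq} adapts to independent Gamma variables with common shape parameter $\alpha$ in place of the $Z_j^2/2$. The exponent $1/2$ in the characteristic function becomes $\alpha$, and the constant $2$ in (\ref{Hess}), (\ref{EPD}) and (\ref{Euler}) becomes $1/\alpha$. Step~1 then works for every $\alpha>0$, and Step~2 works for $\alpha\leq 1$, where the density is strictly decreasing. The maximal halfspace depth announced by \citet{PVB17} for symmetric Dirichlet laws with $\alpha\leq 1$ is therefore correct. For $\alpha>1$, a case they left open, it would remain to find a substitute for Step~2.

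\appendix

\section{Appendix}

For $a\in\R^k$, let
\[
F(a)=\pr\big(a_1Z_1^2+\cdots+a_kZ_k^2\geq 0\big).
\]
We write $\partial_j$ for $\partial/\partial a_j$ and $\delta_{j\ell}$ for the Kronecker symbol. We use the inversion formula of \citet{Gil51}, applied to quadratic forms by \citet{Imh61}: if $Q$ has a finite mean, no atom at zero, and a characteristic function $\varphi$ with $\int_1^\infty|\varphi(t)|t^{-1}dt<\infty$, then
\begin{equation}\label{GP}
\pr(Q\geq 0)=\frac12+\frac1\pi\int_0^\infty {\rm Im}\,\varphi(t)\,\frac{dt}{t}.
\end{equation}
The one computation behind Theorem~\ref{ThIneq} is contained in the following lemma.

\begin{lemma}\label{LemHess}
On the set where no $a_j$ vanishes, $F$ is twice continuously differentiable and
\begin{equation}\label{Hess}
\partial_j\partial_\ell F=(1+2\delta_{j\ell})K_{j\ell},
\end{equation}
where $K_{j\ell}=K_{jj}$ whenever $a_j=a_\ell$, and
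\begin{equation}\label{EPD}
2(a_j-a_\ell)K_{j\ell}=\partial_jF-\partial_\ell F .
\end{equation}
\end{lemma}

\begin{proof}
Put $r_j=(1-ita_j)^{-1}$. The characteristic function of $Q=\sum_j a_jZ_j^2/2$ is $\varphi=\prod_j r_j^{1/2}$, with principal roots. Since $\partial_jr_j=itr_j^2$ and $\partial_j\varphi=itr_j\varphi/2$, differentiating~(\ref{GP}) once and then again gives
\[
\partial_jF=\frac1{2\pi}\int_0^\infty{\rm Re}(r_j\varphi)\,dt
\qquad\text{and~(\ref{Hess}), with}\qquad
K_{j\ell}=\frac1{4\pi}\int_0^\infty{\rm Re}(itr_jr_\ell\varphi)\,dt .
\]
Locally uniformly in $a$, we have $|r_j|\leq C/(1+t)$, so both integrands are $O\{(1+t)^{-1-k/2}\}$. This justifies the differentiations and shows that the derivatives are continuous. If $a_j=a_\ell$, then $r_j=r_\ell$, hence $K_{j\ell}=K_{jj}$. Finally, (\ref{EPD}) follows from $r_j-r_\ell=it(a_j-a_\ell)r_jr_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThIneq}]
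The function $F$ is invariant under positive scaling, and it is continuous away from the origin because $\sum_ja_jZ_j^2$ has no atom for $a\neq0$. Also, $F(0)=1$, while $F<1$ at any vector with a negative entry. By compactness of the unit sphere, $F$ attains its minimum over the hyperplane $\sum_ja_j=0$, and only at nonzero vectors. Let $a$ be any minimizer, ordered so that $a_1\geq\cdots\geq a_k$; thus $a_1>0>a_k$. Conditioning on $Z_2,\ldots,Z_k$ gives
\begin{equation}\label{cond}
F(a)=E\{G(T/a_1)\},\qquad T=-\sum_{j\geq2}a_jZ_j^2,\qquad G(x)=\pr(Z_1^2\geq x).
\end{equation}

\emph{Step 1: only $a_1$ is positive.} Suppose that $a_2>0$. Deleting the zero entries of $a$ leaves a minimizer of the same problem in a lower dimension, so in this step we may assume that there are none. Lemma~\ref{LemHess} then applies, and by the Lagrange condition all the $\partial_jF(a)$ have a common value $\lambda$.

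This value is positive. Indeed, $G(T/a_1)$ is nondecreasing in $a_1>0$, with a strictly positive derivative on the event $\{T>0\}$. That event has positive probability since $a_k<0$. Fatou's lemma, applied to the difference quotients in~(\ref{cond}), gives $\lambda=\partial_1F(a)>0$.

As the first derivatives coincide, (\ref{EPD}) shows that $K_{j\ell}=0$ if $a_j\neq a_\ell$; otherwise $K_{j\ell}=K_{jj}$. Scale invariance gives Euler's identity $\sum_\ell a_\ell\partial_\ell F\equiv0$. Applying $\partial_j$ to it and using~(\ref{Hess}), we find that, at the minimizer,
\begin{equation}\label{Euler}
-\lambda=\sum_\ell a_\ell\,\partial_j\partial_\ell F=(n_j+2)\,a_jK_{jj},
\qquad n_j=\#\{\ell:a_\ell=a_j\}.
\end{equation}
Hence $K_{11}<0$ and $K_{22}<0$. Since $K_{12}$ is either $0$ or $K_{11}$,
\[
(\partial_1-\partial_2)^2F(a)=3K_{11}+3K_{22}-2K_{12}\leq K_{11}+3K_{22}<0 .
\]
This contradicts minimality, because the direction $(1,-1,0,\ldots,0)$ lies in the hyperplane.

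\emph{Step 2: $a_2=\cdots=a_k$.} We return to the full vector $a$, zero entries included. By Step~1, $T\geq0$. The function $G$ is strictly convex on $[0,\infty)$, because the $\chi_1^2$ density is strictly decreasing. Suppose that two of $a_2,\ldots,a_k$ differ, and let $T'$ be obtained from $T$ by swapping them. Then $T'$ has the same law as $T$, and $T'\neq T$ almost surely, so
\[
E\Big\{G\Big(\frac{T+T'}{2a_1}\Big)\Big\}
<\frac12E\{G(T/a_1)\}+\frac12E\{G(T'/a_1)\}=F(a).
\]
The left-hand side is the value of $F$ at the zero-sum vector in which both entries are replaced by their average, which again contradicts minimality.

Therefore $a$ is a positive multiple of $(k-1,-1,\ldots,-1)$, and the minimum is $\pr(kZ_1^2\geq\|Z\|^2)=\pr(Y_k>1/k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThFisher}]
Let $S=V^{-1/2}V_0V^{-1/2}$ have eigenvalues $0<s_1\leq\cdots\leq s_k$, and take $Z$ independent of $R$. The vector $U$ is distributed as $Z/\|Z\|$, and $V^{-1/2}V_0^{1/2}Z$ is distributed as $S^{1/2}Z$. Hence $U_{\theta_0,V}$ is distributed as $\mathbb{I}(R>0)\,S^{1/2}Z/\|S^{1/2}Z\|$, where $\mathbb{I}$ denotes an indicator. With $A=M-\tr(M)I_k/k$, the probability in~(\ref{depthM}) is therefore
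\[
(1-p)\,\pr\big(Z^TS^{1/2}AS^{1/2}Z\geq0\big)+p\,\mathbb{I}\{\tr(M)\leq0\}.
\]
Every traceless symmetric $A$ arises from an $M$ with positive trace, namely $M=A+I_k$. Thus
\begin{equation}\label{rep}
D_{\theta_0}(V,P)=(1-p)\inf_{A=A^T,\ \tr(A)=0}\pr\big(Z^TS^{1/2}AS^{1/2}Z\geq0\big).
\end{equation}

If $V=V_0$, then $S=I_k$. Diagonalizing $A$ and applying Theorem~\ref{ThIneq}, we get $D_{\theta_0}(V_0,P)=(1-p)\,\pr(Y_k>1/k)$.

If $V\neq V_0$, these matrices are not proportional, as they have the same trace, so $s_1<s_k$. Take $A=kee^T-I_k$, where $e$ is a unit eigenvector of $S$ for $s_1$. The eigenvalues of $S^{1/2}AS^{1/2}$ are then $(k-1)s_1,-s_2,\ldots,-s_k$, and the probability in~(\ref{rep}) equals
\[
\pr\Big\{(k-1)Z_1^2\geq\sum_{j\geq2}\frac{s_j}{s_1}Z_j^2\Big\}
<\pr\Big\{(k-1)Z_1^2\geq\sum_{j\geq2}Z_j^2\Big\}=\pr(Y_k>1/k).
\]
The inequality is strict because the first event is contained in the second and their difference contains a nonempty open set of values of $Z$. Multiplying by $1-p$ completes the proof.
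\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThBiv}]
In~(\ref{rep}) we may discard $A=0$ and rescale $A$ to have eigenvalues $\pm1$. Let $\mu_1\geq\mu_2$ be the eigenvalues of $B=S^{1/2}AS^{1/2}$. The operator norm of $B$ is at most $s_2$, so $\mu_2\geq-s_2$. If $x$ is a unit vector with $Ax=x$, then $y=S^{-1/2}x$ satisfies $y^TBy=1$ and $\|y\|^2\leq1/s_1$, so $\mu_1\geq s_1$. The choice $A=2ee^T-I_2$ attains both bounds. The infimum in~(\ref{rep}) is thus
\[
\pr(s_1Z_1^2\geq s_2Z_2^2)=\pr\Big(Y_2\geq\frac{s_2}{s_1+s_2}\Big),
\qquad
\frac{s_2}{s_1+s_2}=\frac12+\frac12\Big\{1-\frac{4s_1s_2}{(s_1+s_2)^2}\Big\}^{1/2}.
\]
Since $V_0^{-1}V$ is similar to $S^{-1}$, the determinant in the statement equals $4s_1s_2/(s_1+s_2)^2$.
\end{proof}

\end{document}
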